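\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ep}{\mathbf{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ReTr}{Re\,Tr}
\DeclareMathOperator{\vol}{vol}

\title[Long range order by block refinement]{Long range order on the Nishimori line\\ by block refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
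We give a short and self-contained proof of the theorem of Garban and Spencer on
continuous symmetry breaking along the Nishimori line, for spins in any compact matrix
group and in any dimension $d\geq 3$. The proof does not use the unpredictable paths of
Benjamini, Pemantle and Peres. They are replaced by one elementary operation: given a
path of blocks, pick a uniform site in each block and join consecutive sites. We also
obtain an error term of order $1/\beta$, as predicted by Garban and Spencer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context.}
The classical proof of continuous symmetry breaking in dimension $d\geq 3$ rests on
reflection positivity \cite{FSS}, a property which quenched disorder destroys. Garban and
Spencer \cite{GS} showed that long range order can nevertheless be proved on the
\emph{Nishimori line} \cite{Nis,GHLB}, even for non-abelian groups. They combine
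Nishimori's gauge transformation with an estimator of Abbe, Massouli\'e, Montanari, Sly
and Srivastava \cite{AMMSS}, which multiplies the disorder along a path from $x$ to $y$
and then averages over the path.

The dimension enters this argument at a single point, which is also its only hard one.
One needs a random path from $x$ to $y$ whose overlap with an independent copy has an
exponential moment, uniformly in $x$ and $y$. For $d\geq 4$ one may start from an oriented
random walk, following an idea of Kesten (see \cite{CD}), but two such walks in $\Z^3$
meet infinitely often. For this reason \cite{AMMSS,GS}, as well as the later work
\cite{DaG}, invoke the \emph{unpredictable paths} of Benjamini, Pemantle and Peres
\cite{BPP}.

Written out in full, that route has four stages. One first builds a walk on $\Z$ with
strongly dependent increments, whose position $k$ steps ahead cannot be guessed with
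probability more than $Ck^{-\alpha}$, $\alpha>1/2$, whatever its past. In \cite{BPP} this
requires a Fourier analysis of spins on a tree. H\"aggstr\"om and Mossel \cite{HM} gave
two other constructions, and their walk with a random drift is the simplest one we know.
Next, two copies of the walk are assembled into an oriented path of $\Z^3$, and the bound
on guessing is converted into a tail bound for overlaps. Then the path is reflected so as
to end at a prescribed point of the diagonal. Finally, several such pieces, lying in
different cones, are glued in order to reach a general point.

In this note all four stages are replaced by the iteration of one inequality. Cut $\Z^d$
into blocks of a fixed side $L$. Given a path $P$ of blocks, pick a uniform site in each
block of $P$ and join consecutive sites, which produces a path $p$. Inside a block, two
independent paths of this kind occupy about $L$ sites each, spread over $L^d$ possible
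ones. A common block thus yields on average about $L^{2-d}$ common sites, and this is
small for large $L$ precisely when $d\geq 3$. Lemma \ref{l.refine} turns this count into
\begin{equation}\label{e.idea}
\Ep\, e^{t|p\cap p'|}\;\leq\; e^{Ct}\;\Ep\, e^{\frac t2 |P\cap P'|}\,,
\end{equation}
where primes denote independent copies and the factor $e^{Ct}$ is the price of the two
fixed endpoints. Since $t$ is halved at each scale, these prices form a geometric series.
No estimate conditional on the past of the path is needed, and all pairs $x,y$ and all
$d\geq 3$ are treated at once.

Let us say what is borrowed. The gauge identity of Lemma \ref{l.gauge} goes back to
\cite{Nis,GHLB} and appears in this form in \cite{GS}. The estimator and its second
moment come from \cite{AMMSS}. We reprove both, and observe that the paths need be neither
oriented nor of equal length. Random paths defined by successive refinements are used for
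a second moment argument in high dimensional fractal percolation by Ding, Gwynne and
Zhuang \cite{DGZ}; see also \cite{GGJ}. Passing through a random intermediate site, one
coordinate at a time, is the routing scheme of Valiant and Brebner \cite{VB}, and
\eqref{e.idea} is analogous to the moment recursions for polymers on hierarchical
lattices \cite{DeG}. To our knowledge Lemma \ref{l.refine} itself is new.

The model and the theorem are stated below. Section \ref{s.order} deduces the theorem
from the existence of paths with small overlap, Section \ref{s.paths} constructs these
paths, and Section \ref{s.final} collects a few remarks.

\subsection{Disordered spin models on the Nishimori line.}
Let $G$ be a closed subgroup of $U(m)$, for instance $U(1)$, $SU(m)$ or $SO(m)$. We write
$I$ for the identity matrix and $\|A\|^2=\Tr AA^*$, so that
\begin{equation}\label{e.norm}
m-\ReTr V=\tfrac12\|V-I\|^2\qquad\text{for all }V\in G\,.
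\end{equation}
For $\kappa\in\R$, let $\rho_\kappa$ be the probability measure on $G$ whose density with
respect to Haar measure is proportional to $e^{\kappa\ReTr V}$.

\begin{definition}\label{d.model}
Fix a finite set $\Lambda\subset\Z^d$, an inverse temperature $\beta>0$ and magnetic
fields $h\in\R^\Lambda$. Let $E(\Lambda)$ be the set of nearest neighbor edges of
$\Lambda$, each taken with one orientation. The \emph{Nishimori disorder} $\omega$
consists of independent matrices
\[
\Omega_{ij}\sim\rho_\beta\quad\text{for }(ij)\in E(\Lambda)\,,\qquad
\Psi_j\sim\rho_{h_j}\quad\text{for }j\in\Lambda\,.
\]
We set $\Omega_{ji}:=\Omega_{ij}^*$ and write $\E$ for the average over $\omega$. Given
$\omega$, the Gibbs state $\langle\cdot\rangle_\omega$ with free boundary conditions is
the probability measure on spins $U\in G^\Lambda$ proportional to
\begin{equation}\label{e.gibbs}
\exp\Big(\beta\sum_{(ij)\in E(\Lambda)}\ReTr U_i^*\Omega_{ij}U_j
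+\sum_{j\in\Lambda}h_j\ReTr U_j^*\Psi_j\Big)\,dU\,,
\end{equation}
where $dU$ is Haar measure. Let $\partial\Lambda\subset\Lambda$ be any set containing all
the sites of $\Lambda$ with a neighbor outside $\Lambda$. The Dirichlet state
$\langle\cdot\rangle^0_\omega$ is obtained by fixing $U_j=I$ for $j\in\partial\Lambda$.
\end{definition}

\subsection{Main result.}

\begin{theorem}\label{th.main}
Let $d\geq3$. One can find $\beta^*$ and $a$, depending only on $d$ and $m$, such that
the following holds for all $\beta\geq\beta^*$, all finite $\Lambda\subset\Z^d$ and all
$h\in\R^\Lambda$.
\begin{enumerate}
\item If $\Lambda$ contains $x$, $y$ and the lattice points of the ball
$B(\frac{x+y}2,2\|x-y\|_2)$, then
\[
\E\big\langle\ReTr U_x^*U_y\big\rangle_\omega\geq\Big(1-\frac a\beta\Big)m\,.
\]
\item For every $x\in\Lambda$,
\[
\E\big\langle\ReTr U_x\big\rangle^0_\omega\geq\Big(1-\frac a\beta\Big)m\,.
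\]
\end{enumerate}
\end{theorem}

For $G=U(1)$, write $U_j=e^{-\mathrm i\theta_j}$, $\Omega_{ij}=e^{\mathrm i\omega_{ij}}$
and $\Psi_j=e^{\mathrm i\psi_j}$. The exponent in \eqref{e.gibbs} becomes
$\beta\sum\cos(\theta_i-\theta_j+\omega_{ij})+\sum h_j\cos(\theta_j+\psi_j)$. This is the
disordered $XY$ model in a random field, for which the theorem reads as follows.

\begin{corollary}\label{c.XY}
Under the respective assumptions of Theorem \ref{th.main}, the $XY$ model satisfies
\[
\E\langle\cos(\theta_x-\theta_y)\rangle_\omega\geq1-\frac a\beta
\qquad\text{and}\qquad
\E\langle\cos\theta_x\rangle^0_\omega\geq1-\frac a\beta\,.
\]
\end{corollary}

These statements contain Theorem 1.3, Corollary 1.4 and Theorem 1.6 of \cite{GS}. The
error term there is $\sqrt{a\log\beta/\beta}$, which is at least $a/\beta$ as soon as
$\beta\geq\max(a,e)$.

\begin{remark}
The order $1/\beta$ was predicted in \cite[Remark 3]{GS}, and it cannot be improved.
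Indeed, take the $XY$ model with $h=0$ and $x\neq y$. Given $\omega$ and the other spins,
$U_x$ is distributed as a rotation of $\rho_\kappa$ for some $0\leq\kappa\leq2d\beta$.
Hence $\langle\cos(\theta_x-\theta_y)\rangle_\omega$ is at most the mean of
$\rho_{2d\beta}$, which is $1-\frac1{4d\beta}+o(\beta^{-1})$.
\end{remark}

\section{Symmetry breaking from paths with small overlap}\label{s.order}

A spin configuration $U$ acts on the disorder by the \emph{gauge transformation}
\[
\omega=(\Omega_{ij},\Psi_j)\;\longmapsto\;
\omega^U:=(U_i^*\Omega_{ij}U_j,\;U_j^*\Psi_j)\,.
\]
All we need to know about the Gibbs state is that $\omega^U$ has the same law as $\omega$
when $U$ is sampled from it.

\begin{lemma}\label{l.gauge}
For every continuous function $f$ of the disorder,
\[
\E\langle f(\omega^U)\rangle_\omega=\E\langle f(\omega^U)\rangle^0_\omega=\E f(\omega)\,.
\]
\end{lemma}

\begin{proof}
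For either boundary condition the allowed configurations $U$ form a compact group. Its
action satisfies $(\omega^U)^V=\omega^{UV}$ and preserves the product Haar measure
$d\omega$. Let $w(\omega)$ be the density of the disorder. By \eqref{e.gibbs}, the Gibbs
density is $w(\omega^U)/Z(\omega)$, where $Z(\omega):=\int w(\omega^U)\,dU$ is gauge
invariant. Substituting $\eta=\omega^U$ at fixed $U$, we get
\[
\iint f(\omega^U)\frac{w(\omega^U)\,w(\omega)}{Z(\omega)}\,d\omega\,dU
=\int f(\eta)\,w(\eta)\,\frac{\int w(\eta^{U^{-1}})\,dU}{Z(\eta)}\,d\eta\,.
\]
The last fraction equals $1$, because $dU$ is invariant under inversion.
\end{proof}

The next lemma is a routine Laplace estimate for a single edge.

\begin{lemma}\label{l.mean}
The matrix $M:=\E\,\Omega_{ij}$ is Hermitian and commutes with every element of $G$. Its
eigenvalues lie in $[1-c/\beta,1]$, where $c>0$ depends only on $m$.
\end{lemma}

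\begin{proof}
The first two claims hold since $\rho_\beta$ is invariant under $V\mapsto V^*$ and under
conjugation by $G$. As $M$ is an average of unitary matrices, its eigenvalues are at most
$1$. By \eqref{e.norm} it then suffices to bound
$\Tr(I-M)=\frac12\E\|\Omega_{ij}-I\|^2$.

Let $\vol(s)$ be the Haar measure of a closed ball of radius $s$ in $(G,\|\cdot\|)$, and
let $\delta=\beta^{-1/2}$. Comparing Lebesgue volumes in $\R^{2m^2}$, a maximal
$\delta$-separated subset of a ball of radius $k\delta$ has at most $(2k+1)^{2m^2}$
points, so that $\vol(k\delta)\leq(2k+1)^{2m^2}\vol(\delta)$. The density of $\rho_\beta$
is proportional to $e^{-\beta\|V-I\|^2/2}$, and therefore
\[
\beta\,\E\|\Omega_{ij}-I\|^2
\leq\sum_{k\geq1}\frac{k^2e^{-(k-1)^2/2}\vol(k\delta)}{e^{-1/2}\vol(\delta)}
\leq\sum_{k\geq1}k^2e^{k-k^2/2}(2k+1)^{2m^2}=:2c\,.\qedhere
\]
\end{proof}

By a \emph{path} we mean a finite self-avoiding nearest neighbor path in $\Z^d$, and
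$|p\cap p'|$ is the number of sites common to $p$ and $p'$. Our random paths take
finitely many values and are independent of $\omega$. Averages over them are denoted by
$\Ep$. For a random path $p$ with an independent copy $p'$, set
\[
\Phi_p(t):=\Ep\,e^{t|p\cap p'|}\,.
\]
The following statement is proved in Section \ref{s.paths}.

\begin{proposition}\label{p.paths}
Let $d\geq3$. There is $K=K(d)\geq 1$ such that any $x,y\in\Z^d$ are joined by a random
path $p$ which stays within distance $\frac32\|x-y\|_2$ of $\frac{x+y}2$ and satisfies
\begin{equation}\label{e.overlap}
\Phi_p(t)\leq e^{Kt}\qquad\text{for all }0\leq t\leq1/K\,.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th.main}]
Take $\beta\geq\beta^*:=4cK$ and $t:=4c/\beta\leq1/K$. By Lemma \ref{l.mean}, $M$ is
invertible and the operator norm of $M^{-1}$ is at most $(1-t/4)^{-1}\leq e^{t/2}$. We
begin with part (1), where the path $p$ of Proposition \ref{p.paths} lies in $\Lambda$.
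As in \cite{AMMSS}, define
\[
W_p(\omega):=\prod_{(ij)\in p}\big(M^{-1}\Omega_{ij}\big)\,,\qquad
R(\omega):=\Ep\,W_p(\omega)\,,
\]
the edges being oriented and ordered from $x$ to $y$.

\medskip\noindent
\textbf{Step 1. $R$ is close to the identity.}
The factors of $W_p$ are independent with mean $I$, so $\E R=I$. Fix two paths $p,p'$
which share $N$ unoriented edges, and note that $N\leq|p\cap p'|$. An edge lying on only
one of them appears exactly once in the product $W_pW_{p'}^*$, and averaging over its
disorder replaces its factor by $I$. Once this is done, $2N$ factors remain, each of
operator norm at most $e^{t/2}$. Thus $\E\ReTr W_pW_{p'}^*\leq m\,e^{t|p\cap p'|}$.
Averaging over $p$ and $p'$, and using $Kt\leq1$,
\begin{equation}\label{e.var}
\E\|R-I\|^2=\E\|R\|^2-m\leq m\big(\Phi_p(t)-1\big)\leq2mKt\,.
\end{equation}

\medskip\noindent
\textbf{Step 2. The two point function.}
Since $M$ commutes with $G$, the spins at the intermediate sites of $p$ cancel in
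$W_p(\omega^U)$. Hence $R(\omega^U)=U_x^*R(\omega)U_y$, which we rewrite as
\begin{equation}\label{e.two}
U_x^*U_y-I=\big(R(\omega^U)-I\big)-U_x^*\big(R(\omega)-I\big)U_y\,.
\end{equation}
By \eqref{e.norm} and the unitary invariance of the norm,
\[
m-\ReTr U_x^*U_y\leq\|R(\omega^U)-I\|^2+\|R(\omega)-I\|^2\,.
\]
The two terms on the right have the same average by Lemma \ref{l.gauge}. So
\eqref{e.var} gives
\[
m-\E\langle\ReTr U_x^*U_y\rangle_\omega\leq4mKt=\frac{16cK}{\beta}\,m\,,
\]
which is part (1) with $a:=16cK$.

\medskip\noindent
\textbf{Step 3. Dirichlet boundary conditions.}
Apply Proposition \ref{p.paths} to $x$ and any $y\notin\Lambda$, and stop the path at its
first visit to $\partial\Lambda$. The stopped path lies in $\Lambda$ and still satisfies
\eqref{e.overlap}. Its endpoint is random, but the spin there is always $I$. Steps 1 and
2 therefore apply with $U_y$ replaced by $I$, and they give part (2).
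\end{proof}

\begin{remark}
The improved error term does not depend on our choice of paths. A variance bound of the
same order as \eqref{e.var} is already in \cite{AMMSS}. The square root in \cite{GS}
disappears because we square \eqref{e.two} before averaging it.
\end{remark}

\section{Paths with small overlap by block refinement}\label{s.paths}

Let $d\geq 3$ and set
\[
L:=16d^2\,,\qquad
\pi(u):=\big(\lfloor u_1/L\rfloor,\dots,\lfloor u_d/L\rfloor\big)\quad\text{for }u\in\Z^d\,.
\]
The fibers of $\pi$ are cubes of $L^d$ sites, which we call \emph{blocks}. Two blocks are
adjacent if their images under $\pi$ are nearest neighbors.

The \emph{route} from $u$ to $v$ is the shortest path which corrects the first
coordinate, then the second one, and so on. It is contained in the union of the $d$ lines
\[
\{(v_1,\dots,v_{j-1},s,u_{j+1},\dots,u_d):s\in\Z\}\,,\qquad 1\leq j\leq d\,.
\]
Suppose that $u\in Q$ and $v\in \tilde Q$, where the blocks $Q$ and $\tilde Q$ are equal
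or adjacent. We shall use two facts.
\begin{enumerate}
\item[(a)] The route stays in the rectangular box $Q\cup \tilde Q$, and it has at most
$dL$ sites in each block.
\item[(b)] If $u$ and $v$ are independent and uniform in their blocks, a given site lies
on the route with probability at most $dL^{1-d}$. Indeed, the $d-1$ fixed coordinates of
each line are independent, and each is uniform among $L$ values.
\end{enumerate}

\begin{lemma}[refinement]\label{l.refine}
Let $x,y\in\Z^d$ and let $P$ be a random path from $\pi(x)$ to $\pi(y)$. There is a
random path $p$ from $x$ to $y$ such that $\pi(p)\subset P$ and
\[
\Phi_p(t)\leq e^{2dLt}\,\Phi_P(t/2)\qquad\text{for all }0\leq t\leq\frac1{4dL}\,.
\]
\end{lemma}

\begin{proof}
Given $P$, let $Q_1,\dots,Q_n$ be the blocks corresponding to its successive sites, so
that $x\in Q_1$ and $y\in Q_n$. Choose $z_i$ uniformly in $Q_i$, independently for
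$1\leq i\leq n$, and put $z_0:=x$ and $z_{n+1}:=y$. Let $r_i$ be the route from $z_i$ to
$z_{i+1}$. We define $p$ by following $r_0,\dots,r_n$ and erasing loops. The blocks $Q_i$
are distinct, so by (a) only $r_{i-1}$ and $r_i$ meet $Q_i$. Consequently
\begin{equation}\label{e.thin}
p\text{ has at most $2dL$ sites in each $Q_i$, and no other site.}
\end{equation}

Let $(P',p')$ be an independent copy of $(P,p)$, and write $\Ep_z$ for the average over
$z_1,\dots,z_n$ with $P$, $P'$ and $p'$ held fixed. Put $N_i:=|r_i\cap p'|$. By (a) we
have $N_i\leq2dL$ for all $i$, and $N_0,N_n\leq dL$. In particular
\begin{equation}\label{e.split}
|p\cap p'|\leq2dL+\sum_{i=1}^{n-1}N_i\,.
\end{equation}
By (b), and then by \eqref{e.thin} applied to $p'$,
\begin{equation}\label{e.first}
\sum_{i=1}^{n-1}\Ep_zN_i
\leq dL^{1-d}\cdot2\sum_{i=1}^n|p'\cap Q_i|
\leq4d^2L^{2-d}\,|P\cap P'|
\leq\tfrac14|P\cap P'|\,.
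\end{equation}
The last inequality is where the assumption $d\geq3$ is needed.

Since $N_i$ is a function of $(z_i,z_{i+1})$, the $N_i$ with $i$ even are independent
under $\Ep_z$, and so are those with $i$ odd. We separate these two families by the
Cauchy--Schwarz inequality. As $2tN_i\leq1$, and $e^s\leq1+2s$ on $[0,1]$, this gives
\[
\Ep_z\,e^{t\sum_{i=1}^{n-1}N_i}
\leq\prod_{i=1}^{n-1}\big(\Ep_z\,e^{2tN_i}\big)^{1/2}
\leq\prod_{i=1}^{n-1}\big(1+4t\,\Ep_zN_i\big)^{1/2}
\leq\exp\Big(2t\sum_{i=1}^{n-1}\Ep_zN_i\Big)\,.
\]
Together with \eqref{e.split} and \eqref{e.first}, we obtain
$\Ep_z\,e^{t|p\cap p'|}\leq e^{2dLt}e^{\frac t2|P\cap P'|}$. It remains to average over
$P$, $P'$ and $p'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.paths}]
Let $D:=\|x-y\|_2$, and let $k\geq0$ be the largest integer with
$\sqrt d\,(L^k-1)\leq D$. Let $\gamma$ be the route from $x$ to $y$. Its image under the
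$k$-th iterate $\pi^k$ is the route $P_k$ from $\pi^k(x)$ to $\pi^k(y)$. Since
$D<\sqrt d\,L^{k+1}$, this deterministic path has at most
$1+d(\sqrt d\,L+1)\leq d^2L$ sites.

Apply Lemma \ref{l.refine} $k$ times. This gives random paths $P_j$ from $\pi^j(x)$ to
$\pi^j(y)$, for $j=k-1,\dots,0$. For $0\leq t\leq1/(4dL)$, the path $p:=P_0$ satisfies
\[
\Phi_p(t)\leq\exp\Big(2dL\sum_{j=0}^{k-1}2^{-j}t\Big)\,\Phi_{P_k}(2^{-k}t)
\leq e^{(4dL+d^2L)\,t}\,.
\]
This proves \eqref{e.overlap} with $K:=4dL+d^2L$.

Finally $\pi^k(p)\subset\pi^k(\gamma)$, so every site of $p$ is within distance
$\sqrt d\,(L^k-1)\leq D$ of $\gamma$. The route $\gamma$ lies in the box with opposite
corners $x$ and $y$, hence within distance $D/2$ of $\frac{x+y}2$.
\end{proof}

\section{Concluding remarks}\label{s.final}

\begin{remark}
By Markov's inequality, \eqref{e.overlap} shows that $|p\cap p'|\geq\ell$ has probability
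at most $e^{1-\ell/K}$. These are exponential intersection tails in the sense of
\cite{BPP}, where a simpler construction in $\Z^3$ is asked for (Section 5, item 9). Our
paths are not oriented, so they do not recover the applications of \cite{BPP} to oriented
percolation.
\end{remark}

\begin{remark}[other couplings and domains]
Each edge $e$ may have its own inverse temperature $\beta_e\geq\beta$, used both in the
disorder and in the Gibbs weight. One simply normalizes each factor of $W_p$ by its own
mean. Also, the ball in Theorem \ref{th.main} only serves to start the iteration. Part
(1) holds with the same constants whenever, for some $k$, the sites $\pi^k(x)$ and
$\pi^k(y)$ are joined by a path of at most $2^k$ sites whose preimage under $\pi^k$ lies
in $\Lambda$.
\end{remark}

\begin{remark}
For $h=0$, the inequality of Messager, Miracle-Sole and Pfister \cite{MMP} states that
$\langle\cos(\theta_x-\theta_y)\rangle_\omega$ is largest when all the $\omega_{ij}$
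vanish. As observed by Fr\"ohlich (see \cite{GS}), it transfers long range order from the
Nishimori line to the $XY$ model without disorder. The first bound of Corollary
\ref{c.XY} thus holds for that model too.
\end{remark}

\begin{question}
The paths of \cite{HM} exist in subgraphs of $\Z^3$ which are only barely transient. Can
one reach these graphs by refining with blocks whose shape depends on the scale?
\end{question}

\end{document}
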